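\documentclass[reqno,12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\PO}{\mathrm{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hole}{{\ast}}

\begin{document}

\title{The Polynomial Hierarchy and homogeneous CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzm\'an-Pro and Rydval recently proved that each level of the Polynomial Hierarchy has a complete problem that is the Constraint Satisfaction Problem (CSP) of an $\omega$-categorical structure. We give a short proof of their theorem whose only model-theoretic ingredient is Fra\"iss\'e's theorem. We start from a template in the style of Bodirsky and Grohe, which forbids cliques that spell certain binary words, and delete the elements that carry no letter. This takes us from $\Pi_n^{\PO}$ to $\Sigma_{n+1}^{\PO}$. The templates obtained are homogeneous, and their relations are at most binary.
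\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a structure $\struct B$ with a finite relational signature, called the \emph{template}. Its \emph{Constraint Satisfaction Problem} $\CSP(\struct B)$ takes a finite structure $\struct A$ as input and asks for the existence of a homomorphism from $\struct A$ to $\struct B$. For finite templates, this problem is in P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Much of the algebraic theory behind that result remains available for \emph{$\omega$-categorical} templates~\cite{BN,Book}. It is therefore natural to ask which complexity classes have complete problems among the CSPs of such templates.

For the Polynomial Hierarchy, half of the answer was given by Bodirsky and Grohe~\cite{BG}. They encode the words of a language as cliques, forbid these cliques, and pass to the Fra\"iss\'e limit; the method of forbidding an infinite antichain of complete structures goes back to Henson~\cite{Henson}. An instance of the resulting CSP is accepted if \emph{all} of its cliques are harmless. Accordingly, one obtains complete problems for the levels $\Pi_n^{\PO}$. Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and Pinsker~\cite{GJKMP} reached the same levels with another encoding of words, and with templates whose polymorphisms satisfy non-trivial identities.

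The levels $\Sigma_n^{\PO}$ with $n\geq 2$ were settled in 2026 by Guzm\'an-Pro and Rydval~\cite{GR}. Their templates come from a theorem of Bodirsky, Kn\"auer, and Rudolph~\cite{BKR} about classes definable in Monadic Second-Order logic (MSO). To apply it, they establish syntactic preservation results for second-order logic, introduce a transformation of sentences called the CSP hammer, and encode quantified satisfiability problems in two different ways, according to the parity of the level. We know of no other proof. In this article, we show that the older construction already suffices after one small change.

\subsection{Contribution}

The only tool that we use to build templates is the following special case of Fra\"iss\'e's theorem. The terminology is recalled in Section~\ref{sec:prelims}.

\begin{theorem}[Fra\"iss\'e; see {\cite[Theorem~7.1.2]{Hodges}}]\label{thm:fraisse}
Let $\K$ be a non-empty class of finite structures in a finite relational signature that is closed under isomorphisms, substructures, and free amalgams. Then there is a countable homogeneous structure whose finite substructures are, up to isomorphism, exactly the members of $\K$.
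\end{theorem}

In Section~\ref{sec:words}, we associate with each binary language $L$ a template $\struct B_L$ in which no clique spells a word of $L$. Up to details of the encoding, this is the construction of Bodirsky and Grohe. We include it in full, and thereby reprove their result.

\begin{theorem}[cf.~\cite{BG}]\label{thm:pi}
For every $n\geq 1$, there is a language $L$ such that $\CSP(\struct B_L)$ is $\Pi_n^{\PO}$-complete.
\end{theorem}

In Section~\ref{sec:letters}, we pass to the substructure $\struct D_L$ of $\struct B_L$ on those elements that carry a letter. A homomorphism to $\struct D_L$ has to \emph{choose} a letter for every unlabelled element of the instance. This choice is the missing existential quantifier. To prove hardness, we write the input on a clique and leave blank positions for the witness.

\begin{theorem}\label{thm:sigma}
For every $n\geq 1$, there is a language $L$ such that $\CSP(\struct D_L)$ is $\Sigma_{n+1}^{\PO}$-complete.
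\end{theorem}

Restricting a template to its coloured elements is not a new device. Bodirsky and Dalmau~\cite{BD} use it, with finitely many forbidden structures, to obtain templates for problems in Feder and Vardi's logic MMSNP. A related effect appears in~\cite{BBHS}, where a stable template has a CSP that lies in coNP on complete instances and in $\Sigma_2^{\PO}$ in general. What we add is the observation that this device, applied to the Bodirsky--Grohe templates, gives completeness for the $\Sigma$-levels.

Together with graph $3$-colouring for $\Sigma_1^{\PO}=\mathrm{NP}$, the two theorems yield the main theorem of~\cite{GR}, with the additional information that the templates are homogeneous.

\begin{theorem}[cf.~{\cite[Theorem~1.5]{GR}}]\label{thm:main}
Let $n\geq 1$, and let $\mathcal C$ be either $\Sigma_n^{\PO}$ or $\Pi_n^{\PO}$. Then some $\omega$-categorical structure with a finite relational signature has a $\mathcal C$-complete CSP. The structure can be chosen to be homogeneous, with relations of arity at most two.
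\end{theorem}

\section{Preliminaries}\label{sec:prelims}

We write $[m]$ for $\{1,\dots,m\}$. For a word $u$, we denote its length by $|u|$ and its $i$th letter by $u_i$. A \emph{language} is a set of non-empty binary words, i.e., a subset of $\{0,1\}^+$.

\subsection{Structures}
All signatures are finite and relational. Structures $\struct A,\struct B,\dots$ have domains $A,B,\dots$, and substructures are always induced. We write $\struct A\to\struct B$ if there is a \emph{homomorphism} from $\struct A$ to $\struct B$, i.e., a map that sends the tuples of each relation of $\struct A$ into the corresponding relation of $\struct B$. We identify $\CSP(\struct B)$ with the class of finite $\struct A$ such that $\struct A\to\struct B$.

Suppose that $\struct A_1$ and $\struct A_2$ induce the same structure on the possibly empty set $A_1\cap A_2$. Their \emph{free amalgam} $\struct A_1\cup\struct A_2$ has the domain $A_1\cup A_2$ and the relations $R^{\struct A_1}\cup R^{\struct A_2}$. It contains both $\struct A_1$ and $\struct A_2$ as substructures.

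A structure is \emph{homogeneous} if each isomorphism between two of its finite substructures extends to an automorphism. A countable structure is \emph{$\omega$-categorical} if, for each $k$, only finitely many $k$-ary relations are first-order definable in it without parameters. Every countable homogeneous structure in a finite relational signature is $\omega$-categorical. Indeed, the orbit of a $k$-tuple under the automorphism group is determined by which of the finitely many atomic formulas in $k$ variables it satisfies, and definable relations are unions of orbits.

\subsection{The Polynomial Hierarchy}
Let $\Sigma_0^{\PO}=\Pi_0^{\PO}=\PO$. A language $M$ belongs to $\Sigma_{n+1}^{\PO}$ if there are a set of pairs $R\in\Pi_n^{\PO}$ and a polynomial $p$ with non-negative integer coefficients such that
\begin{equation}\label{eq:witness}
x\in M \quad\Longleftrightarrow\quad (x,y)\in R \ \text{ for some } y\in\{0,1\}^{p(|x|)}.
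\end{equation}
The class $\Pi_{n+1}^{\PO}$ consists of the complements of these languages. Reductions are polynomial-time many-one, and an input structure is given by listing its elements and tuples.

We use the following standard facts~\cite{Stockmeyer,Wrathall}. For $n\geq 1$, the class $\Sigma_n^{\PO}$ contains $\PO$, has complete languages, and is closed under reductions, finite unions, finite intersections, and existential quantification over words of polynomially bounded length.

\section{From languages to $\omega$-categorical CSPs}\label{sec:words}

In this section, we construct $\struct B_L$ and prove Theorem~\ref{thm:pi}. Let $\tau$ consist of the binary symbols $E,S$ and the unary symbols $F,T,P_0,P_1$. We encode words over the alphabet $\{0,1,\hole\}$, where $\hole$ stands for a blank.

\begin{definition}\label{def:word}
For $u\in\{0,1,\hole\}^m$ with $m\geq 1$, let $\struct W_u$ be the $\tau$-structure on $[m]$ with
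\begin{gather*}
E=\{(i,j)\mid i<j\},\qquad S=\{(i,j)\mid j=i+1\},\qquad F=\{1\},\qquad T=\{m\},\\
P_0=\{i\mid u_i=0\},\qquad P_1=\{i\mid u_i=1\}.
\end{gather*}
For a language $L$, let $\K_L$ be the class of finite $\tau$-structures $\struct A$ such that $E^{\struct A}$ is irreflexive and there is no $w\in L$ with $\struct W_w\to\struct A$.
\end{definition}

\begin{observation}\label{obs:words}
For $w\in\{0,1\}^+$, we have $\struct W_w\in\K_L$ if and only if $w\notin L$.
\end{observation}

\begin{proof}
Let $v\in\{0,1\}^+$, and let $h\colon\struct W_v\to\struct W_w$ be a homomorphism. Preservation of $F$ and $S$ gives $h(i)=i$ for all $i\in[|v|]$. Preservation of $T$ then gives $|v|=|w|$, and preservation of $P_0$ and $P_1$ gives $v=w$. Thus $\struct W_v\to\struct W_w$ if and only if $v=w$. Since $E$ is irreflexive in $\struct W_w$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:B}
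Let $L$ be a language.
\begin{enumerate}
\item\label{item:B1} There is a countable homogeneous $\tau$-structure $\struct B_L$ with $\CSP(\struct B_L)=\K_L$.
\item\label{item:B2} If $L\in\Sigma_n^{\PO}$ for some $n\geq 1$, then $\K_L\in\Pi_n^{\PO}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{item:B1}, note that a finite structure with a homomorphism to a member of $\K_L$ is itself in $\K_L$, because homomorphisms compose and send loops to loops. In particular, $\K_L$ is closed under isomorphisms and substructures. It is non-empty, as it contains every finite structure whose relations are all empty.

Let $\struct A_1\cup\struct A_2$ be a free amalgam of two members of $\K_L$. Its relation $E$ is irreflexive. Suppose that $h\colon\struct W_w\to\struct A_1\cup\struct A_2$ is a homomorphism. Any two distinct elements in the image of $h$ are joined by $E$ in some direction, whereas no element of $A_1\setminus A_2$ is joined to an element of $A_2\setminus A_1$. Hence the image lies in a single $A_i$. So $\struct W_w\to\struct A_i$, and therefore $w\notin L$. This shows that $\K_L$ is closed under free amalgams.

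Let $\struct B_L$ be the structure provided by Theorem~\ref{thm:fraisse}. A finite structure maps homomorphically to $\struct B_L$ if and only if it maps homomorphically to a member of $\K_L$, i.e., if and only if it belongs to $\K_L$.

For~\eqref{item:B2}, observe that if $E^{\struct A}$ is irreflexive, then every homomorphism $\struct W_w\to\struct A$ is injective. Hence $\struct A\notin\K_L$ if and only if $E^{\struct A}$ has a loop, or there exist a word $w$ with $|w|\leq|A|$ and a map $h\colon[|w|]\to A$ such that $h$ is a homomorphism $\struct W_w\to\struct A$ and $w\in L$. The pair $(w,h)$ has polynomial size, and all the tests other than $w\in L$ take polynomial time. So the complement of $\K_L$ is in $\Sigma_n^{\PO}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Let $L$ be $\Sigma_n^{\PO}$-complete. By Lemma~\ref{lem:B}, $\CSP(\struct B_L)=\K_L$ is in $\Pi_n^{\PO}$. By Observation~\ref{obs:words}, the map $w\mapsto\struct W_w$ reduces the $\Pi_n^{\PO}$-complete complement of $L$ to $\K_L$.
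\end{proof}

\section{$\omega$-categorical CSPs complete for $\Sigma_{n+1}^{\PO}$}\label{sec:letters}

We now remove the unlabelled elements from the template, and prove Theorems~\ref{thm:sigma} and~\ref{thm:main}.

\begin{definition}\label{def:D}
Let $\struct D_L$ be the substructure of $\struct B_L$ on $P_0^{\struct B_L}\cup P_1^{\struct B_L}$. For a $\tau$-structure $\struct A$ and a map $f\colon A\to\{0,1\}$, let $\struct A^f$ be obtained from $\struct A$ by adding each $a\in A$ to the relation $P_{f(a)}$.
\end{definition}

No label is removed in passing to $\struct A^f$, so an element may end up in both $P_0$ and $P_1$. The definition of $\K_L$ allows this.

\begin{lemma}\label{lem:D}
Let $L$ be a language.
\begin{enumerate}
\item\label{item:D1} $\struct D_L$ is homogeneous.
\item\label{item:D2} For finite $\struct A$, we have $\struct A\to\struct D_L$ if and only if $\struct A^f\in\K_L$ for some $f\colon A\to\{0,1\}$.
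\item\label{item:D3} For $x\in\{0,1\}^+$ and $k\geq 0$, we have $\struct W_{x\hole^k}\to\struct D_L$ if and only if $xy\notin L$ for some $y\in\{0,1\}^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{item:D1}, extend a given isomorphism between finite substructures of $\struct D_L$ to an automorphism of $\struct B_L$. This automorphism maps $P_0\cup P_1$ onto itself, so it restricts to an automorphism of $\struct D_L$.

For~\eqref{item:D2}, recall that $\K_L=\CSP(\struct B_L)$. Given a homomorphism $h\colon\struct A\to\struct D_L$, choose for each $a\in A$ a letter $f(a)$ with $h(a)\in P_{f(a)}^{\struct B_L}$. Then $h$ is a homomorphism $\struct A^f\to\struct B_L$. Conversely, any homomorphism $\struct A^f\to\struct B_L$ takes its values in $P_0\cup P_1$, and so it is a homomorphism $\struct A\to\struct D_L$.

For~\eqref{item:D3}, we apply~\eqref{item:D2} to $\struct A=\struct W_{x\hole^k}$. If $xy\notin L$, let $f(i)$ be the $i$th letter of $xy$. Then $\struct A^f=\struct W_{xy}$, which is in $\K_L$ by Observation~\ref{obs:words}. Conversely, if $\struct A^f\in\K_L$, let $y=f(|x|+1)\cdots f(|x|+k)$. The identity map is a homomorphism $\struct W_{xy}\to\struct A^f$, and hence $xy\notin L$.
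\end{proof}

\begin{example}
Let $L=\{00,11\}$. View a finite loopless graph as a $\tau$-structure in which $E$ and $S$ are the edge relation, $F$ and $T$ hold everywhere, and $P_0$ and $P_1$ are empty. Every such graph maps homomorphically to $\struct B_L$. By Lemma~\ref{lem:D}\eqref{item:D2}, only the bipartite ones map to $\struct D_L$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $M$ be a $\Sigma_{n+1}^{\PO}$-complete language, and choose $R\in\Pi_n^{\PO}$ and $p$ as in~\eqref{eq:witness}. We forbid the failed witnesses:
\[
L=\bigl\{xy \bigm| x\in\{0,1\}^+,\ y\in\{0,1\}^{p(|x|)},\ (x,y)\notin R\bigr\}.
\]
The function $m\mapsto m+p(m)$ is strictly increasing. So a word has at most one factorization $xy$ with $|y|=p(|x|)$, and we can find it, or see that there is none, in polynomial time. It follows that $L\in\Sigma_n^{\PO}$, and that $xy\notin L$ is equivalent to $(x,y)\in R$ whenever $|y|=p(|x|)$.

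By Lemma~\ref{lem:B}\eqref{item:B2}, we have $\K_L\in\Pi_n^{\PO}$. Since $f$ can be written with $|A|$ bits, Lemma~\ref{lem:D}\eqref{item:D2} shows that $\CSP(\struct D_L)\in\Sigma_{n+1}^{\PO}$. By~\eqref{eq:witness} and Lemma~\ref{lem:D}\eqref{item:D3},
\[
x\in M
\quad\Longleftrightarrow\quad
xy\notin L\ \text{ for some } y\in\{0,1\}^{p(|x|)}
\quad\Longleftrightarrow\quad
\struct W_{x\hole^{p(|x|)}}\to\struct D_L .
\]
Thus $x\mapsto\struct W_{x\hole^{p(|x|)}}$ is a reduction from $M$ to $\CSP(\struct D_L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Sigma_1^{\PO}$, take the complete tripartite graph with three countably infinite parts. It is homogeneous, and its CSP is $3$-colourability, which is NP-complete~\cite{GJS}. Theorems~\ref{thm:pi} and~\ref{thm:sigma} cover all other levels, with templates that are homogeneous by Lemmas~\ref{lem:B}\eqref{item:B1} and~\ref{lem:D}\eqref{item:D1}. All these structures are countable and have finitely many relations, each of arity at most two. In particular, they are $\omega$-categorical.
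\end{proof}

\section{Conclusion and outlook}

One amalgamation class per language is enough to reach the whole hierarchy above NP: its limit $\struct B_L$ serves for the $\Pi$-levels, and the labelled part of that limit serves for the $\Sigma$-levels. This is consistent with the remark in~\cite{GR} that forbidding cliques naturally leads to classes of the form $\mathrm{coNP}^{\mathcal C}$. That remark concerns templates such as $\struct B_L$, into which every satisfiable instance embeds. An instance of $\CSP(\struct D_L)$ embeds only after it has been labelled, and the difficulty of finding the labels accounts for the extra quantifier.

The longer route of~\cite{GR} also gives results beyond the main theorem that we do not recover, namely the preservation lemmas for second-order logic and the fact that the complete CSPs can be chosen to be MSO-definable. Indeed, by B\"uchi's theorem~\cite{Buchi}, an MSO definition of $\CSP(\struct B_L)$ or $\CSP(\struct D_L)$ would force $L$ to be regular.

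We close with two questions from the literature that our argument does not settle. For the first one, the obstacle is that the universal quantifier over cliques remains in our upper bound even when $L\in\PO$.

\medskip
\noindent\textbf{Question 1} (\cite{Book}; see also~\cite{GR,BBHS})\textbf{:} If $\PO\neq\mathrm{NP}$, can the CSP of an $\omega$-categorical structure lie in NP without being in P or NP-complete?

\medskip
\noindent\textbf{Question 2} (\cite{GR})\textbf{:} Can a $\Sigma_n^{\PO}$-complete CSP have an $\omega$-categorical template whose polymorphisms satisfy non-trivial identities, as is the case for the $\Pi$-levels~\cite{GJKMP}?

\end{document}
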